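# Sampling on Riemannian Manifolds at Euclidean Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sampling from $d\pi^*\propto e^{-h}\,d\mathrm{vol}$ on a $d$-dimensional Riemannian manifold, where $\nabla h$ is $L$-Lipschitz and $\pi^*$ satisfies a log-Sobolev inequality with constant $\alpha$. We reduce this task to sampling Euclidean log-concave densities of condition number $2$. On every compact symmetric space, $\tilde O(1+L/\alpha)$ Euclidean samples suffice, whatever the curvature. On a complete manifold with $\|R\|\le K$ and $\|\nabla R\|\le K^{3/2}$, the number is $\tilde O(1+(L+Kd)/\alpha)$. Neither result needs a warm start, a bound on the injectivity radius, or access to Brownian motion. Combined with the recent subpolynomial Euclidean samplers, the reduction samples well-conditioned targets on spheres, Grassmannians, Stiefel manifolds and compact Lie groups to total variation error $\varepsilon$ with $(d/\varepsilon)^{o(1)}$ gradient queries. The main tool is a reverse log-Sobolev inequality, with a dimension-free constant, for a Gaussian step along a geodesic.

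## 1 Introduction

Let $(M,g)$ be a complete connected Riemannian manifold without boundary, of dimension $d\ge2$. A standard way to sample from $d\pi^*\propto e^{-h}d\mathrm{vol}$ is geometric Langevin MCMC,

$$x_{k+1}=\operatorname{Exp}_{x_k}\big(-\tfrac\eta2\nabla h(x_k)+\sqrt\eta\,\zeta_k\big),\tag{1.1}$$

where $\zeta_k$ is a standard Gaussian in $T_{x_k}M$. Cheng, Zhang and Sra (2022) proved that (1.1) reaches Wasserstein error $\varepsilon$ in $\mathrm{poly}(d)\cdot\tilde O(\varepsilon^{-2})$ steps. Their result shows that one Euclidean algorithm keeps its dependence on $\varepsilon$ in curved space.

We ask whether *every* Euclidean sampler can be carried to a manifold, keeping its dependence on both $\varepsilon$ and $d$. Our answer uses the following Markov step from $x$ to $x'$:

$$
\begin{aligned}
y&=\operatorname{Exp}_x(v), &&v\sim\mathcal N_x(0,\eta I),\\
x'&=\operatorname{Exp}_y(w), &&w\sim\nu_y(dw)\propto\exp\big(-h(\operatorname{Exp}_yw)-\tfrac1{2\eta}\|w\|^2\big)\,dw .
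\end{aligned}\tag{1.2}
$$

This step preserves $\pi^*$ exactly. The measure $\nu_y$ lives on the vector space $T_yM$ and contains no Jacobian, so it can be handed to a Euclidean sampler.

### Motivation for seeking a reduction

The Euclidean picture has recently changed. OpenAI (2026) showed that $d^{o(1)}$ first-order queries suffice for well-conditioned log-concave targets, and Guo et al. (2026) extended this to targets satisfying a log-Sobolev inequality. These algorithms rely on Gaussian convolution and on linear combinations of points, neither of which is available on a manifold. A black-box reduction transfers their guarantees, and any later improvement, without redesigning them.

## 2 Overview of Main Contributions

**Our first contribution** is a mixing bound for (1.2) at large step sizes (Lemma 2). We show that each step contracts relative entropy by a factor $1+c\alpha\eta$, up to a negligible additive error, for $\eta$ as large as $1/(L+Kd)$ up to logarithms.

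In $\mathbb R^d$, the step (1.2) is the proximal sampler of Lee, Shen and Tian (2021), analyzed under isoperimetry by Chen et al. (2022). Guan, Balasubramanian and Ma (2025) gave a manifold version built on the heat kernel. It needs oracles for Brownian increments and for a conditional law involving the heat kernel. Exact Brownian increments are also assumed by Li and Erdogdu (2020) and by Gatmiry and Vempala (2022). The step (1.2) uses only geodesics.

**Our second contribution** is the reduction on manifolds of bounded curvature (Theorem 1). With $\kappa=1+(L+Kd)/\alpha$, it gives $\kappa(\kappa d/\varepsilon)^{o(1)}$ queries, plus an additive initialization cost.

The closest result we know is due to Jiang (2026), who works under the same curvature bounds. Given a warm start and a Cheeger constant $\psi$, he or she shows that the Metropolized geodesic walk mixes in $\tilde O(1+(L+K)d/\psi^2)$ steps, using only values of $h$. Using gradients, we replace $Ld$ by $L$, at the price of a subpolynomial factor. Jiang's proof compares geodesic proposals at nearby points in total variation, by an integration by parts. Ours also integrates by parts, and obtains the sub-Gaussian control needed for entropy decay from a cold start.

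**Our third contribution** removes curvature from the bound on all compact symmetric spaces (Theorem 2). The same query bound then holds with $\kappa=1+L/\alpha$, up to a polylogarithm of the diameter. This matters on matrix manifolds. On $SO(m)$, for example, $Kd$ has order $m^2$, while the Ricci curvature that drives mixing has order $m$.

**We rely on earlier work for the Euclidean subroutine.** Both reductions are proved here for an arbitrary Euclidean sampler. Their subpolynomial consequences use the theorem of Guo et al. quoted in (3.1). As in that work, we count queries and not the arithmetic between them.

## 3 Preliminaries: Key Assumptions and Notation

Norms of tensors are operator norms, meaning suprema over unit arguments, unless marked HS for Hilbert–Schmidt. The letters $c,C$ denote positive universal constants.

**Assumption 1.** The function $h$ is $C^2$ and bounded below, $e^{-h}$ is integrable, and $\|\nabla^2h\|\le L$.

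**Assumption 2.** Every bounded Lipschitz $f\ge0$ satisfies
$$\operatorname{Ent}(f)\le\frac1{2\alpha}I(f),\qquad I(f):=\int\frac{\|\nabla f\|^2}f\,d\pi^*,$$
where $\operatorname{Ent}(f):=\int f\log\big(f/\!\int\! f\,d\pi^*\big)\,d\pi^*$.

By the Bakry–Émery theorem, Assumption 2 holds when $\nabla^2h+\operatorname{Ric}\succeq\alpha g$ (Bakry, Gentil and Ledoux, 2014). It also survives bounded perturbations of $h$, with a smaller constant. Our last assumption is used only in Theorem 1.

**Assumption 3.** The curvature tensor satisfies $\|R\|\le K$ and $\|\nabla R\|\le K^{3/2}$.

If the sectional curvature lies in $[-L_R,L_R]$ and $\|\nabla R\|\le L_R'$, then polarization gives $K=O(L_R+L_R'^{\,2/3})$.

A *query* returns $h$ and $\nabla h$ at a point. Each of our queries is accompanied by $O(1)$ evaluations of an exponential map or of the adjoint of its differential on a vector.

Fix any Euclidean algorithm that, given $V\in C^2(\mathbb R^d)$ with $I\preceq\nabla^2V\preceq2I$ and $\nabla V(0)=0$, samples from the density proportional to $e^{-V}$ with total variation (TV) error $\delta$. Let $Q(d,\delta)$ bound its number of queries. Theorem 1 of Guo et al. (2026), which builds on OpenAI (2026), implies that for every $\theta>0$ one can take

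$$Q(d,\delta)\le C_\theta\,(d+1/\delta)^\theta\qquad(0<\delta<1/4).\tag{3.1}$$

Multiplying the metric by $1/\eta$ leaves $\operatorname{Exp}$ and $\pi^*$ unchanged. It multiplies $L,\alpha,K$ and the Ricci eigenvalues by $\eta$, and makes the step size in (1.2) equal to $1$. We call this the *unit-step normalization*, and write $\gamma_x$ for the standard Gaussian on $T_xM$.

### 3.1 An illustrative example: sampling orthonormal frames

Let $1\le k<m$ and $m\ge3$. Suppose we want to sample an $m\times k$ matrix $X$ with orthonormal columns, with density proportional to $e^{-U(X)}$. Assume that at such matrices the Euclidean gradient of $U$ has spectral norm at most $L_1$ and the Euclidean Hessian has norm at most $L_2$.

Let $E$ consist of the first $k$ columns of the identity. Put $h(O)=U(OE)$ on $SO(m)$ with the Frobenius metric. Along the geodesic $e^{tZ}O$, the second derivative of $h$ at $t=0$ is
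$$\nabla^2U[ZOE,ZOE]+\langle\nabla U,Z^2OE\rangle.$$
The nuclear norm of $Z^2$ equals $\|Z\|_{\rm HS}^2$, so Assumption 1 holds with $L=L_1+L_2$.

The Ricci curvature of $SO(m)$ is $(m-2)/4$. If $L_1+L_2\le(m-2)/8$, then Assumption 2 holds with $\alpha=(m-2)/8$. Theorem 2 then produces $X=OE$ with $C_\theta(m/\varepsilon)^\theta$ queries, for every $k$. For quadratic $U$ with $L$ of order $m$, the bound of Jiang (2026, Corollary 6) is at least of order $mk$.

## 4 Bounding the Entropy after One Geodesic Step

We work in the unit-step normalization, with $L\le1/3$.

**Lemma 1.** *Let $(x,v)\sim\Pi:=\pi^*(dx)\gamma_x(dv)$. Let $y=\operatorname{Exp}_xv$, and let $-w$ be the velocity with which this geodesic arrives at $y$. Then the conditional law of $w$ given $y$ is $\nu_y$. In particular, (1.2) preserves $\pi^*$.*

*Proof.* The map $\Theta(x,v)=(y,w)$ is an involution of $TM$. It preserves $\|v\|$, and by Liouville's theorem it preserves $\mathrm{vol}(dx)\,dv$. Hence $\Theta_\#\Pi$ is proportional to $e^{-h(\operatorname{Exp}_yw)}\mathrm{vol}(dy)\gamma_y(dw)$. ∎

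The same symmetry makes geodesic walks reversible (Mangoubi and Smith, 2018; Goyal and Shetty, 2019). It does not require geodesics to be minimizing.

**Lemma 2 (Informal version of Lemma 3).** *Suppose curvature is small on the scale of a typical step. After rare long steps are discarded, (1.2) sends a law $\mu$ to a law $\mu'$ with*
$$(1+c\alpha)\operatorname{KL}(\mu'\|\pi^*)\le\operatorname{KL}(\mu\|\pi^*)+O(\text{probability of a long step}).$$

### Proof Sketch for Lemma 2

At these step sizes the geodesic kernel can be nearly singular to the heat kernel, even on a sphere. We therefore analyze it directly. The density of $\mu'$ has the form $f(x)=\int\varphi(\operatorname{Exp}_xv)\,\gamma_x(dv)$.

**Step 1: Differentiating the kernel.** Moving $x$ in a direction $e$ has the same effect on the endpoint as moving $v$ along a vector field $W_e(v)$, which is determined by Jacobi fields. Gaussian integration by parts expresses $\langle\nabla f,e\rangle$ as the integral of $\varphi$ against the score $S_e=\langle W_e,v\rangle-\operatorname{div}W_e$.

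**Step 2: A reverse log-Sobolev inequality.** The score is sub-Gaussian with a dimension-free constant. Hence $I(f)$ is at most a constant times the entropy lost by averaging over $v$. Assumption 2 bounds the remaining entropy by $I(f)/2\alpha$, and the two bounds combine to give the lemma.

## 5 Sampling on Manifolds of Bounded Curvature

The algorithm adds two safeguards to (1.2), which keep gradients and steps moderate. It uses a parameter $n\ge d$ and the unit-step normalization for $\eta=c/(\alpha+L+Kn)$. It also uses a radius $r$ of order $\sqrt n$, and a smooth radial map $\tau$ with $\tau(w)=w$ for $\|w\|\le r$ and $\|\tau\|\le2r$. One round consists of the following steps.

1. While $\|\nabla h(x)\|>\sqrt n$, replace $x$ by $T(x):=\operatorname{Exp}_x(-b(x))$, where $b:=\nabla h/\sqrt{1+\|\nabla h\|^2/n}$.
2. Draw $v\sim\gamma_x$. If $\|v\|>r$, end the round. Otherwise set $y=\operatorname{Exp}_xv$.
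3. Use the Euclidean sampler to draw $w$ from the density proportional to $\exp\big(-\frac12\|w\|^2-h(\operatorname{Exp}_y\tau(w))\big)$. Set $x=\operatorname{Exp}_y\tau(w)$.

**Theorem 1 (Reduction under bounded curvature).** *Suppose Assumptions 1–3 hold. Let $x_0\in M$ and $\varepsilon\in(0,1/4]$, and put*
$$\kappa=1+\frac{L+Kd}\alpha,\qquad\ell=\log\frac{\kappa d}\varepsilon,\qquad\Delta=h(x_0)-\inf h.$$
*Started at $x_0$, the algorithm returns a point whose law is within $\varepsilon$ of $\pi^*$ in TV. The number of queries is at most*
$$C\kappa\ell^2\Big(Q\big(d,\tfrac\varepsilon{C\kappa\ell^2}\big)+\ell\Big)+\frac{C\Delta}d.$$
*By (3.1), this can be made at most $C_\theta\,\kappa(\kappa d/\varepsilon)^\theta+C\Delta/d$, for every $\theta>0$.*

The proof and the parameter values are in Appendix B.

### Discussion of Theorem 1

**The term $Kd$ is on the scale of Ricci curvature**, since $\|\operatorname{Ric}\|\le(d-1)K$. Suppose the sectional curvature is at least $K_0>0$ and $L\le(d-1)K_0/2$. Then $\alpha=(d-1)K_0/2$ is valid, and $\kappa=O(K/K_0)$ has no dependence on dimension.

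**High accuracy transfers as well.** The samplers of Fan, Yuan and Chen (2023) and of Chen et al. (2026) have cost $d^{1/2}$ and $d^{1/5}$ respectively, times $\mathrm{polylog}(d/\delta)$. With either one, our bound is polylogarithmic in $1/\varepsilon$. If the Euclidean cost is bounded only in expectation, the same is true of ours.

**A Poincaré inequality suffices from a warm start.** Suppose $\operatorname{Var}_{\pi^*}(u)\le\lambda^{-1}\int\|\nabla u\|^2d\pi^*$ for all $u$, and $x_0$ is drawn from a law at most $e^B\pi^*$. Then Theorem 1 holds with $\alpha=\lambda/(4+B)$, without Assumption 2 (Appendix B.3). Cheeger's inequality gives $\lambda\ge\psi^2/4$, which yields the comparison in Section 2.

**Two factors in the bound are unavoidable.** Already in $\mathbb R^d$, Zhou and Suzuki (2026) prove a lower bound $\Omega(L/\alpha)$ in sufficiently high dimension, and a lower bound $\exp(\Omega(\log^{1/3}d))$ at condition number $2$. We do not know whether the term $Kd$, or the dependence on $\nabla R$, is necessary. Unlike Cheng, Zhang and Sra, we treat only exact gradient drifts.

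### Proof Sketch of Theorem 1

When $\|\nabla h(x)\|\le\sqrt n$, Jacobi field estimates show that the potential in step 3 has condition number at most $2$. Its law is also exponentially close to $\nu_y$.

Step 1 does not preserve $\pi^*$. However, each application of $T$ lowers $h$ by more than it lowers log-volume. As a result, step 1 increases relative entropy by only an exponentially small amount, and Lemma 2 can be iterated.

## 6 Sampling on Compact Symmetric Spaces

Compact symmetric spaces include spheres, projective spaces, Grassmannians, tori, compact Lie groups with bi-invariant metrics, and all their products.

**Theorem 2 (Curvature-free reduction).** *Let $M$ be a compact symmetric space of diameter $D$, and suppose Assumptions 1 and 2 hold. Let $\varepsilon\in(0,1/4]$, and put*
$$\kappa=1+\frac L\alpha,\qquad\ell=\log\frac{\kappa d(1+LD^2)}\varepsilon.$$
*From any starting point, one can sample within $\varepsilon$ of $\pi^*$ in TV using at most*
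$$C\kappa\ell^2\Big(Q\big(d,\tfrac\varepsilon{C\kappa\ell^2}\big)+\ell\Big)$$
*queries. By (3.1), this can be made at most $C_\theta\,\kappa(\kappa d/\varepsilon)^\theta\log^3(2+LD^2)$, for every $\theta>0$.*

*If a compact group $\Sigma$ of isometries preserves $h$, and the starting point is uniform on a $\Sigma$-orbit, then Assumption 2 is needed only for $\Sigma$-invariant $f$.*

The proof is in Appendix C.

### Discussion of Theorem 2

Up to logarithms, the bound has the same form as that of Guo et al. in $\mathbb R^d$. The last clause covers quotients such as Stiefel and flag manifolds. There, smoothness is measured after lifting $h$ to the group, and the log-Sobolev inequality is needed only on the quotient.

### Proof Sketch of Theorem 2 and Theoretical Highlights

The pullback $h\circ\operatorname{Exp}_y$ is $11L$-smooth on the *whole* tangent space, whatever the curvature (Lemma 8). Its Hessian contains a term coupling curvature to $\nabla h$, but the directions that could make this term large carry short closed geodesics. Along such a geodesic, the bound on $\nabla^2h$ forces the derivative of $h$ to be small.

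The Jacobi fields are explicit, so the score can be bounded through Ricci curvature alone. Finally, we enlarge those factors of $M$ whose Ricci curvature exceeds $2(L+\alpha)$. This costs only a factor $3$ in the log-Sobolev constant (Lemma 9).

## References

- D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.
- Chen, Chewi, Lu, Zhang. High-accuracy simulation of Picard HMC, part I: Gaussian cloud correction. Preprint, 2026.
- Y. Chen, S. Chewi, A. Salim, A. Wibisono. Improved analysis for a proximal algorithm for sampling. COLT, 2022.
- X. Cheng, J. Zhang, S. Sra. Efficient sampling on Riemannian manifolds via Langevin MCMC. NeurIPS, 2022. arXiv:2402.10357.
- C. Criscitiello, N. Boumal. An accelerated first-order method for non-convex optimization on manifolds. arXiv:2008.02252, 2020.
- J. Fan, B. Yuan, Y. Chen. Improved dimension dependence of a proximal algorithm for sampling. COLT, 2023.
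- K. Gatmiry, S. Vempala. Convergence of the Riemannian Langevin algorithm. arXiv:2204.10818, 2022.
- N. Goyal, A. Shetty. Sampling and optimization on convex sets in Riemannian manifolds of non-negative curvature. COLT, 2019.
- N. Grunewald, F. Otto, C. Villani, M. Westdickenberg. A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit. *Ann. Inst. H. Poincaré Probab. Statist.* 45, 2009.
- Y. Guan, K. Balasubramanian, S. Ma. Riemannian proximal sampler for high-accuracy sampling on manifolds. arXiv:2502.07265, 2025.
- W. Guo, B. Yuan, Y. He, J. Liang, M. Tao, Y. Chen. Subpolynomial-query proximal sampling beyond log-concavity. arXiv:2611.03442, 2026.
- G. Hargé. A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. *Probab. Theory Related Fields* 130, 2004.
- S. Helgason. *Differential Geometry, Lie Groups, and Symmetric Spaces.* Academic Press, 1978.
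- M. Jiang. Mixing of geodesic walk Metropolis on Riemannian manifolds. arXiv:2612.42045, 2026.
- Y. T. Lee, R. Shen, K. Tian. Structured logconcave sampling with a restricted Gaussian oracle. COLT, 2021.
- M. Lezcano-Casado. Curvature-dependant global convergence rates for optimization on manifolds of bounded geometry. arXiv:2008.02517, 2020.
- M. Li, M. Erdogdu. Riemannian Langevin algorithm for solving semidefinite programs. arXiv:2010.11176, 2020.
- O. Mangoubi, A. Smith. Rapid mixing of geodesic walks on manifolds with positive curvature. *Ann. Appl. Probab.* 28, 2018.
- OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, September 2026.
- R. Ramer. On nonlinear transformations of Gaussian measures. *J. Funct. Anal.* 15, 1974.
- J. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12, 2012.
- H. Zhou, T. Suzuki. Towards the query complexity of sampling under strong log-concavity and log-Sobolev inequalities. arXiv:2611.05813, 2026.

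## Appendix A: Analysis of the Geodesic Step

This appendix proves the four lemmas shared by both theorems. Lemmas 3 and 4 give mixing, Lemma 5 gives tail bounds, and Lemma 6 describes one call to the Euclidean sampler. Throughout, $\eta=1$, $L\le1/3$, and $R$ is bounded.

### A.1 The score

For $v\in T_xM$, let $\Gamma_v(t)$ be parallel transport along $t\mapsto\operatorname{Exp}_x(tv)$. Let $R_v(t)$ be the curvature tensor at $\operatorname{Exp}_x(tv)$, pulled back to $T_xM$ by $\Gamma_v(t)$. Define $\mathbf M_v(t)z=R_v(t)(z,v)v$.

Let $\mathbf A_v(t)$ and $\mathbf B_v(t)$ solve $\mathbf Y''=-\mathbf M_v\mathbf Y$ with initial data $(\mathbf Y,\mathbf Y')=(I,0)$ and $(0,I)$ respectively. We omit $t$ when $t=1$. By the Jacobi equation, if $x$ moves with velocity $e$ and $v$ has covariant derivative $z$, then $\operatorname{Exp}_xv$ has velocity

$$\Gamma_v(\mathbf A_ve+\mathbf B_vz).\tag{A.1}$$

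Where $\mathbf B_v$ is invertible, put
$$W_e(v)=\mathbf B_v^{-1}\mathbf A_ve,\qquad S_e(v)=\langle W_e(v),v\rangle-\operatorname{div}W_e(v).$$

**Definition.** A *gauge* is a family of seminorms $s\le\|\cdot\|$ on the tangent spaces, invariant under parallel transport, with the following property. For every $x$ and every unit $e\in T_xM$, the matrix $\mathbf B_v$ is invertible on $\{s\le2\}$, and

$$\|W_e\|\le2\ \text{ and }\ |S_e|\le2\|v\|+\sqrt d\ \text{ on }\{s\le2\},\qquad\int_{\{s\le2\}}e^{S_e^2/C_0}\,d\gamma_x\le2.\tag{A.2}$$

In both applications $C_0$ will be universal, and constants below may depend on it.

### A.2 Entropy decay

Let $\chi$ equal $1$ on $[0,1]$, equal $0$ on $[2,\infty)$, and be linear in between. Put $\omega=\chi(s)^2$. For the analysis, we *kill* the step (1.2) with probability $1-\omega(w)$.

For a measure $\mu$ of mass at most $1$, let $\mu'$ be the surviving measure after one step. Write $\mathsf H(\mu)=\int f\log f\,d\pi^*$ if $\mu=f\pi^*$, and $\mathsf H(\mu)=\infty$ otherwise.

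**Lemma 3.** *Let $s$ be a gauge, and suppose Assumption 2 holds. Let $p=\gamma_x(s>1)$, which does not depend on $x$. For the step started from $\mu$, before killing, let $q$ be the mass of $\{s(w)>1\}$ and let $m_2$ be the integral of $\|w\|^2$. Then*
$$(1+c\alpha)\mathsf H(\mu')\le\mathsf H(\mu)+2p+q,\qquad\mathsf H(\mu')\le\frac{C(d+m_2)}\alpha.$$
*If $\mu,h,s$ are invariant under a group of isometries, Assumption 2 is needed only for invariant functions.*

*Proof.*

**Step 1: Densities.** Let $\mu^Y$ and $\pi^Y$ be the laws of $y$ when the step starts from $\mu$ and from $\pi^*$. Conjugate points are isolated along each geodesic, so the critical points of $\operatorname{Exp}_x$ form a null set. Thus $(\operatorname{Exp}_x)_\#\gamma_x\ll\mathrm{vol}$.

By Lemma 1, $\pi^Y$ has a positive density. Hence $\varphi=d\mu^Y/d\pi^Y$ exists, and Jensen's inequality gives $\int\varphi\log\varphi\,d\pi^Y\le\mathsf H(\mu)$.

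Write $\Phi(x,v)=\varphi(\operatorname{Exp}_xv)$. By Lemma 1, the pair $\Theta(y,w)$ produced by the step has law $\Phi\Pi$. Since $\Theta$ preserves $s$ and the norm,
$$\mu'=f\pi^*\ \text{ with }\ f(x)=\int\Phi\omega\,d\gamma_x,\qquad q=\int_{\{s>1\}}\Phi\,d\Pi,\qquad m_2=\int\|v\|^2\Phi\,d\Pi.$$
Until Step 5, we assume that $\varphi$ is bounded.

**Step 2: The gradient of $f$.** First let $\varphi$ be smooth with compact support. Move $x$ in direction $e$, and parallel transport $v$. This leaves $\omega\,d\gamma_x$ unchanged. By (A.1), the resulting derivative of $\Phi$ is $\langle\nabla_v\Phi,W_e\rangle$.

We may differentiate under the integral, since Jacobi fields grow at most exponentially in $\|v\|$. Gaussian integration by parts then gives

$$\langle\nabla f(x),e\rangle=\int\Phi\,\big(\omega S_e-\langle\nabla\omega,W_e\rangle\big)\,d\gamma_x.\tag{A.3}$$

A bounded measurable $\varphi$ is the almost everywhere limit of a uniformly bounded sequence of such functions. Along this sequence, both $f$ and the right side of (A.3) converge pointwise and boundedly. So $f$ is Lipschitz, and (A.3) holds almost everywhere.

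**Step 3: The reverse log-Sobolev inequality.** Extend $S_e$ by zero outside $\{s\le2\}$. Since $\|\nabla\omega\|\le2\sqrt\omega\,\mathbf 1_{\{s>1\}}$ almost everywhere, Cauchy–Schwarz gives

$$\Big(\int\Phi\langle\nabla\omega,W_e\rangle\,d\gamma_x\Big)^2\le16f(x)\int_{\{s>1\}}\Phi\,d\gamma_x.\tag{A.4}$$

Taking $\varphi\equiv1$ in (A.3) shows that $|\int\omega S_e\,d\gamma_x|\le4p$. By (A.2) and Cauchy–Schwarz, $|\int(1-\omega)S_e\,d\gamma_x|\le C\sqrt p$. So the mean of $S_e$ is at most $C\sqrt p$ in absolute value. By (A.2), the centered score has moment generating function at most $e^{Ct^2}$ for all $t\in\mathbb R$.

Where $f(x)>0$, let $\sigma_x=\Phi\omega\gamma_x/f(x)$. The Donsker–Varadhan inequality gives
$$\Big(\int S_e\,d\sigma_x\Big)^2\le C\big(\operatorname{KL}(\sigma_x\|\gamma_x)+p\big).$$
Insert this and (A.4) into (A.3), maximize over unit $e$, and integrate over $x$. We obtain

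$$I(f)\le C(\mathcal D+p+q),\qquad\mathcal D:=\int f(x)\operatorname{KL}(\sigma_x\|\gamma_x)\,\pi^*(dx).\tag{A.5}$$

Using the pointwise bound on $S_e$ instead gives $I(f)\le C(d+m_2)$.

**Step 4: Entropy balance.** The chain rule gives
$$\mathsf H(\mu')+\mathcal D=\int\Phi\omega\log(\Phi\omega)\,d\Pi.$$
Since $\omega\le1$ and $t\log t\ge-1$, the right side is at most $\int\Phi\log\Phi\,d\Pi+p\le\mathsf H(\mu)+p$.

Since $\mu'$ has mass at most $1$, we also have $\mathsf H(\mu')\le\operatorname{Ent}(f)\le I(f)/2\alpha$. With the last bound of Step 3, this proves the second claim. With (A.5), it gives $c\alpha\mathsf H(\mu')\le\mathcal D+p+q$, and the first claim follows.

**Step 5: Unbounded densities.** Apply Steps 2–4 to $\min(\varphi,j)$ for $j\ge1$. Truncation does not increase the mass, $q$, $m_2$ or $\int\varphi\log\varphi\,d\pi^Y$. The resulting functions increase to $f$, so Fatou's lemma gives both claims.

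In the invariant case, every function to which we applied Assumption 2 is invariant. ∎

**Lemma 4.** *In the setting of Lemma 3, let $\alpha\le1$ and $\varepsilon\le1/4$, and let $\mu_0$ be a probability measure. Suppose $\mu_{k+1}=(\hat\mu_k)'$, where $\hat\mu_k$ has the same mass as $\mu_k$ and $\mathsf H(\hat\mu_k)\le\mathsf H(\mu_k)+\beta$. Suppose that $p,q\le\beta$ at every step, and that $m_2\le\bar m$ at the first step. If*
$$N\ge\frac C\alpha\log\frac{d+\bar m}{\alpha\varepsilon}\qquad\text{and}\qquad N\beta\le\frac{\varepsilon^2}{100},$$
*then every probability measure that dominates $\mu_N$ is within $\varepsilon/2$ of $\pi^*$ in TV.*

*Proof.* Use the second claim of Lemma 3 at the first step, and the first claim afterwards. This gives
$$\mathsf H(\mu_N)\le(1+c\alpha)^{1-N}\,\frac{C(d+\bar m)}\alpha+4N\beta\le\frac{\varepsilon^2}{20}.$$
Each step kills mass at most $q$, so the mass $z$ of $\mu_N$ is at least $1-\varepsilon^2/100$. Therefore
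$$\operatorname{KL}(\mu_N/z\,\|\,\pi^*)=\mathsf H(\mu_N)/z-\log z\le\varepsilon^2/8.$$
By Pinsker's inequality, $\mu_N/z$ is within $\varepsilon/4$ of $\pi^*$. A probability measure dominating $\mu_N$ is within $1-z$ of $\mu_N/z$. ∎

### A.3 Two Euclidean lemmas

**Lemma 5.** *Suppose $|F(w)-F(0)-\langle u,w\rangle|\le\|w\|^2/6$ on $\mathbb R^d$, and let $\nu\propto e^{-F}\gamma$ with $\gamma$ standard Gaussian. Then*
$$\nu(\|w\|>t)\le\exp\big(3\|u\|^2+d-t^2/8\big),\qquad\int\|w\|^2d\nu\le C(d+\|u\|^2).$$
*In particular, this applies to $\nu_y$ with $u=\nabla h(y)$.*

*Proof.* Take $F(0)=0$. Jensen's inequality gives $\int e^{-F}d\gamma\ge e^{-d/6}$. Young's inequality gives $-F(w)\le3\|u\|^2+\|w\|^2/4$. Finally,
$$\int_{\|w\|>t}e^{\|w\|^2/4}d\gamma\le e^{-t^2/8}\int e^{3\|w\|^2/8}d\gamma=2^de^{-t^2/8}.$$
These prove the tail bound, and integrating it gives the moment bound. For $\nu_y$, the hypothesis follows from Taylor's formula along geodesics. ∎

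**Lemma 6.** *If $\|\nabla^2F\|\le1/3$ on $\mathbb R^d$, then the law proportional to $e^{-F}\gamma$ can be sampled with TV error $2\delta$ using $Q(d,\delta)+C\log(2+\|\nabla F(0)\|/\delta)$ queries to $F$.*

*Proof.* Let $V=F+\|\cdot\|^2/2$. The map $w\mapsto-\nabla F(w)$ is a $\frac13$-contraction. Iterating it from $0$ finds $w_*$ with $\|\nabla V(w_*)\|\le\delta$ in the stated logarithmic number of queries.

Subtracting $\langle\nabla V(w_*),\cdot\rangle$ from $V$ changes the law by at most $\delta$ in TV, by the Bakry–Émery and Pinsker inequalities. The new potential has minimizer $w_*$ and Hessian between $\frac23I$ and $\frac43I$. Translate, rescale, and call the Euclidean sampler. ∎

## Appendix B: Manifolds of Bounded Curvature

### B.1 Jacobi field estimates

Pullback bounds like (B.1) appear in Criscitiello and Boumal (2020) and Lezcano-Casado (2020). We include a proof because we also need the derivative of $W_e$.

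**Lemma 7.** *Suppose Assumptions 1 and 3 hold, $K\|v\|^2\le1/100$, and $\|e\|=1$. Then $\|\mathbf A_v-I\|$ and $\|\mathbf B_v-I\|$ are at most $1/100$. Moreover $\|W_e\|\le2$, $\|\nabla W_e\|\le3\sqrt K$, and*

$$\|\nabla^2(h\circ\operatorname{Exp}_x)(v)\|\le2L+3\sqrt K\,\|\nabla h(\operatorname{Exp}_xv)\|.\tag{B.1}$$

*Proof.* Since $\|\mathbf M_v\|\le1/100$, both $\|\mathbf A_v(t)-I\|$ and $\|\mathbf B_v(t)-tI\|$ are at most $\cosh(0.1)-1\le1/100$ for $t\in[0,1]$.

Let $\partial$ denote differentiation in $v$ along a unit vector $z$. Write the covariant derivative of $\Gamma_v(t)$ in this direction as $\Gamma_v(t)\Omega(t)$. Commuting the two covariant derivatives gives
$$\Omega'(t)=R_v(t)\big(v,\mathbf B_v(t)z\big),\qquad\Omega(0)=0.$$
Hence $\|\Omega\|\le2K\|v\|\le\sqrt K$.

The tensor $\partial R_v(t)$ is the sum of one term containing $\nabla R$ and four terms containing $\Omega$. So its norm is at most $6K^{3/2}$, and
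$$\|\partial\mathbf M_v\|\le6K^{3/2}\|v\|^2+2K\|v\|\le\sqrt K.$$

For $\mathbf Y\in\{\mathbf A_v,\mathbf B_v\}$, we have $(\partial\mathbf Y)''=-\mathbf M_v\,\partial\mathbf Y-(\partial\mathbf M_v)\mathbf Y$ with zero initial data. Integrating twice gives $\|\partial\mathbf Y\|\le\sqrt K$. The bounds on $W_e=\mathbf B_v^{-1}\mathbf A_ve$ follow.

Finally, $\nabla(h\circ\operatorname{Exp}_x)=\mathbf B_v^\top u$ with $u=\Gamma_v^{-1}\nabla h(\operatorname{Exp}_xv)$, and
$$\partial u=\Gamma_v^{-1}\,\nabla^2h\,\Gamma_v\mathbf B_vz-\Omega(1)u.$$
The product rule gives (B.1). ∎

### B.2 Proof of Theorem 1

**Step 0: Constants.** Fix a smooth concave nondecreasing function $\tau_0:[0,\infty)\to[0,2]$ that is the identity on $[0,1]$ and constant on $[3,\infty)$. Put $\tau(w)=r\,\tau_0(\|w\|/r)\,w/\|w\|$. Then $\|d\tau\|\le1$ and $\|d^2\tau\|\le C_\tau/r$, with $C_\tau$ universal. Set
$$n=d+C_1\ell,\quad r=C_r\sqrt n,\quad C_r=\max(11,24C_\tau),\quad\eta=\frac{c_0}{\alpha+L+Kn},\quad\beta=2e^{-n/2}.$$
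The universal constant $c_0$ is chosen small in terms of $C_r$. The large universal constant $C_1$ is chosen last.

Pass to the unit-step normalization, keeping $\kappa$ and $\ell$ as in the theorem. Then $\alpha,L\le c_0$ and $K\le c_0/n$. Lemma 7 applies whenever $\|v\|\le4r$.

**Step 1: $s(v)=\|v\|/r$ is a gauge.** The invertibility and the pointwise bounds in (A.2) follow from Lemma 7, because $|\operatorname{div}W_e|\le3d\sqrt K\le\sqrt d$.

For the integral bound, multiply $W_e$ by a smooth cutoff that equals $1$ for $\|v\|\le2r$, vanishes for $\|v\|\ge3r$, and is $(2/r)$-Lipschitz. The resulting field $U$ satisfies $\|U\|\le2$ and $\|\nabla U\|\le1/\sqrt n$, so $\|\nabla U\|_{\rm HS}\le1$. The function $S=\langle U,v\rangle-\operatorname{div}U$ agrees with $S_e$ on $\{s\le2\}$, and $|S|\le7r$ everywhere.

We now use the Gaussian change of variables, as in Ramer (1974). For $|t|\le\sqrt n/2$, the map $v\mapsto v+tU(v)$ is a diffeomorphism. Therefore
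$$1=\int\det(I+t\nabla U)\,e^{-t\langle U,v\rangle-t^2\|U\|^2/2}\,d\gamma_x.$$
The power series of the logarithm gives $\log\det(I+X)\ge\operatorname{tr}X-\|X\|_{\rm HS}^2$ when $\|X\|\le1/2$. Hence $\int e^{-tS}d\gamma_x\le e^{3t^2}$.

For $0\le a\le7r$, apply Markov's inequality with $t=\pm a/(14C_r)$. This gives
$$\gamma_x(|S|>a)\le2e^{-a^2/(28C_r)}.$$
For $a>7r$ the left side is zero. So (A.2) holds with a universal $C_0$.

**Step 2: The Euclidean subproblem.** Suppose $\|\nabla h(x)\|\le\sqrt n$ and $y=\operatorname{Exp}_xv$ with $\|v\|\le r$. Within distance $3r$ of $x$, we have $\|\nabla h\|\le\sqrt n+3Lr\le2\sqrt n$.

Let $F=h\circ\operatorname{Exp}_y\circ\tau$. By (B.1) and the chain rule, on all of $T_yM$,
$$\|\nabla^2F\|\le2L+6\sqrt{Kn}+3\sqrt n\,C_\tau/r\le1/3.$$
So Lemma 6 applies to $\tilde\nu_y\propto e^{-F}\gamma_y$, and each query to $F$ costs one query to $h$.

By Lemma 5, each of $\gamma_y$, $\nu_y$ and $\tilde\nu_y$ gives mass at most $e^{-n}$ to $\{\|w\|>r\}$. The last two measures have the same conditional law on the ball of radius $r$, where $\tau$ is the identity. Hence $\tau_\#\tilde\nu_y$ is within $2e^{-n}$ of $\nu_y$ in TV.

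**Step 3: The descent loop.** The map $u\mapsto u/\sqrt{1+\|u\|^2/n}$ is $1$-Lipschitz and commutes with rotations. Hence $\|b\|\le\sqrt n$ and $\|\nabla b\|\le L$. By (A.1),
$$dT=\Gamma_{-b}(\mathbf A_{-b}-\mathbf B_{-b}\nabla b).$$
By Lemma 7, the bracket is within $1/10$ of the identity. So $|\det dT|\ge e^{-d/8}$.

The map $T$ is thus a local diffeomorphism. It is proper because it moves points a bounded distance, so it is a covering. It is homotopic to the identity, so it is onto on fundamental groups. Therefore $T$ is a diffeomorphism.

On $\mathcal U=\{\|\nabla h\|>\sqrt n\}$, we have $\langle\nabla h,b\rangle\ge n/\sqrt2$. Taylor's formula gives

$$h(T(x))\le h(x)-n/\sqrt2+Ln/2\le h(x)-5n/8.\tag{B.2}$$

By change of variables, $T_\#(\pi^*|_{\mathcal U})\le e^{-5n/8+d/8}\,\pi^*\le e^{-n/2}\pi^*$.

The loop terminates by (B.2). Let $\mathsf D(x)$ be its output. Splitting according to the number $j$ of iterations gives

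$$\mathsf D_\#\pi^*\le\sum_{j\ge0}e^{-jn/2}\,\pi^*\le e^\beta\pi^*.\tag{B.3}$$

By Jensen's inequality, the entropy of $\mathsf D_\#\mu$ relative to $\mathsf D_\#\pi^*$ is at most $\mathsf H(\mu)$. With (B.3), this gives $\mathsf H(\mathsf D_\#\mu)\le\mathsf H(\mu)+\beta$.

**Step 4: Mixing.** Define the *ideal chain* by alternating $\mathsf D$ with the exact step (1.2). Apply Lemma 4 with $\mu_0=\delta_{x_0}$ and $\hat\mu_k=\mathsf D_\#\mu_k$.

Step 2 gives $p\le e^{-n}$ and $q\le2e^{-n}$. Since $\|\nabla h(y)\|\le\sqrt n+L\|v\|$, Lemma 5 allows $\bar m=Cn$. Also $1/\alpha\le\kappa(1+C_1\ell)/c_0$.

The first condition of Lemma 4 therefore holds for some $N\le CC_1^2\kappa\ell^2$. For this $N$,
$$N\beta\le CC_1^2\kappa\ell^2e^{-C_1\ell/2}\le\varepsilon^2/100$$
once $C_1$ is large. The law of the ideal chain after $N$ rounds dominates $\mu_N$, so it is within $\varepsilon/2$ of $\pi^*$.

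**Step 5: Error and cost.** Run $N$ rounds of the algorithm, using Lemma 6 with $\delta=\varepsilon/(C\kappa\ell^2)\le\varepsilon/(10N)$. By Step 2, from every starting point, a round differs from an ideal round by at most $3e^{-n}+2\delta$ in TV. These errors sum to at most $\varepsilon/2$.

Outside the descent loop, a round costs $Q(d,\delta)+C\ell$ queries. It moves the point by at most $3r$, so it raises $h$ by at most $Cn$. By (B.2), all descent loops together take at most $C(N+\Delta/n)$ steps. This proves the theorem. ∎

### B.3 The Poincaré variant

The step (1.2) preserves $\pi^*$, and killing only removes mass. By (B.3), the densities $\varphi$ and $f$ in all $N$ rounds are therefore at most $2e^B$. In particular, Step 5 of Lemma 3 is not needed. Each $f$ has mass $z\ge1/2$, and this bound did not use Assumption 2.

Apply the elementary inequality $t\log t-t+1\le(2+\log^+t)(\sqrt t-1)^2$ with $t=f/z$. It gives
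$$\operatorname{Ent}(f)\le(4+B)\int(\sqrt f-\sqrt z)^2d\pi^*\le2(4+B)\operatorname{Var}_{\pi^*}(\sqrt f)\le\frac{4+B}{2\lambda}I(f).$$
These are the only instances of Assumption 2 used in the proof. ∎

## Appendix C: Compact Symmetric Spaces

### C.1 Structure

We recall standard facts from Helgason (1978, Chapters IV, V and VII). Let $G$ be the identity component of the isometry group. At any base point $o$, its Lie algebra splits as $\mathfrak g=\mathfrak k\oplus\mathfrak p$ with $\mathfrak p=T_oM$. For $v\in\mathfrak p$,
$$\operatorname{Exp}_ov=\exp(v)\,o,\qquad\Gamma_v=\exp(v)_*,\qquad\mathbf M_v(t)=-\operatorname{ad}_v^2|_{\mathfrak p}.$$

The algebra $\mathfrak g$ is the sum of its center, which lies in $\mathfrak p$, and ideals $\mathfrak g_i$ corresponding to the non-flat irreducible local factors of $M$. On $\mathfrak g_i\cap\mathfrak p$, the metric is minus the Killing form divided by $2\rho_i$, where $\rho_i>0$ is the Ricci curvature of that factor. The same formula extends the metric to an $\operatorname{Ad}$-invariant inner product on $\mathfrak g$. If $\operatorname{Ric}\preceq\rho g$, it follows that

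$$\|\operatorname{ad}_z\|_{\rm HS}^2\le2\rho\|z\|^2\qquad(z\in\mathfrak g).\tag{C.1}$$

For tangent vectors, $\|\operatorname{ad}_v\|=\|R(\cdot,v)v\|^{1/2}$. This seminorm is invariant under parallel transport and under isometries.

### C.2 Two geometric lemmas

**Lemma 8.** *Under Assumption 1, $\|\operatorname{ad}_{\nabla h}\|\le2\pi L$ at every point of $M$. Moreover, $F=h\circ\operatorname{Exp}_o$ satisfies $\|\operatorname{ad}_{\nabla F}\|\le2\pi L$ and $\|\nabla^2F\|\le11L$ on all of $\mathfrak p$.*

*Proof.*

**Step 1: A short closed geodesic.** Let $u=\nabla h(o)$, and assume $\operatorname{ad}_u\ne0$. Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ containing $u$. The restricted root decomposition gives $a_0\in\mathfrak a$ with $|\langle a_0,u\rangle|=\|\operatorname{ad}_u\|$, and unit vectors $X\in\mathfrak p$, $Y\in\mathfrak k$, such that
$$[a,X]=\langle a_0,a\rangle Y,\qquad[a,Y]=-\langle a_0,a\rangle X\qquad(a\in\mathfrak a).$$

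The element $[X,Y]\in\mathfrak p$ commutes with $\mathfrak a$, so it lies in $\mathfrak a$. Invariance of the inner product then gives $[X,Y]=a_0$. Thus $X,Y,a_0$ span a copy of $\mathfrak{su}(2)$, and $\exp(4\pi a_0/\|a_0\|^2)=1$.

Along the unit-speed geodesic in direction $a_0$, the function $h$ therefore has period $4\pi/\|a_0\|$. Its derivative vanishes somewhere within half a period of $0$, and its second derivative is at most $L$ in absolute value. Hence
$$\frac{|\langle a_0,u\rangle|}{\|a_0\|}\le\frac{2\pi L}{\|a_0\|}.$$
Since $o$ was arbitrary, the first claim follows.

**Step 2: The gradient of $F$.** For $k\in G$, put $u(k)=k_*^{-1}\nabla h(ko)\in\mathfrak p$. Then $\|\operatorname{ad}_{u(k)}\|\le2\pi L$. Since $\mathbf B_v=\sinh(\operatorname{ad}_v)/\operatorname{ad}_v$,
$$\nabla F(v)=\tfrac12\int_{-1}^1e^{t\operatorname{ad}_v}u(\exp v)\,dt.$$
Each $e^{t\operatorname{ad}_v}$ is an orthogonal automorphism of $\mathfrak g$, so $\|\operatorname{ad}_{\nabla F}\|\le2\pi L$.

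**Step 3: The Hessian of $F$.** Let $w\in\mathfrak p$ be a unit vector, and put $k_a=\exp(v+aw)$ for $a\in\mathbb R$. Then $\partial_aF(v+aw)=\langle u(k_a),z_a\rangle$, where
$$z_a=k_a^{-1}\partial_ak_a=\int_0^1e^{-t\operatorname{ad}_{v+aw}}w\,dt,\qquad\|z_a\|\le1.$$

Split $z_a=z_{\mathfrak k}+z_{\mathfrak p}$. Then $\partial_au(k_a)$ is the pulled-back Hessian of $h$ applied to $z_{\mathfrak p}$, minus $[z_{\mathfrak k},u(k_a)]$. Its norm is at most $L+2\pi L$. By Duhamel's formula,
$$\partial_az_a\big|_{a=0}=-\int_0^1\!\!\int_0^t\big[e^{-(t-t')\operatorname{ad}_v}w,\ e^{-t\operatorname{ad}_v}w\big]\,dt'\,dt.$$
Since $|\langle u,[z,z']\rangle|\le\|\operatorname{ad}_u\|\,\|z\|\,\|z'\|$, this term contributes at most $\pi L$. The total is $(1+3\pi)L\le11L$. ∎

The next lemma uses the two-scale argument of Grunewald et al. (2009).

**Lemma 9.** *Let $\Lambda=L+\alpha$. There is a symmetric metric $g'\succeq g$ with the same geodesics and the same $\pi^*$, for which $\operatorname{Ric}\preceq2\Lambda g'$, Assumption 1 holds with $L$, and Assumption 2 holds with $\alpha/3$. This remains true if Assumption 2 is restricted to $\Sigma$-invariant functions.*

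*Proof.* Let $\mathcal E$ be the sum of the Ricci eigenspaces with eigenvalue greater than $2\Lambda$. Put $g'=\operatorname{Ric}/2\Lambda$ on $\mathcal E$ and $g'=g$ on $\mathcal E^\perp$, keeping the two orthogonal. The tensor $g'$ is parallel and is preserved by every isometry of $g$. So it has the same connection and Ricci tensor as $g$, and a proportional volume form. Only Assumption 2 needs proof.

The leaves of $\mathcal E$ are the orbits of the compact group $G_1$ with Lie algebra $\bigoplus_{\rho_i>2\Lambda}\mathfrak g_i$. They are totally geodesic, and their Ricci tensor is $2\Lambda g'$. By the Bakry–Émery theorem, the conditional law of $\pi^*$ on each orbit $\mathcal O$ has log-Sobolev constant at least $\Lambda$ in $g'$.

By approximation, we may take $f$ smooth and positive. Its conditional expectation given the orbit is
$$\bar f(x)=\int_{G_1}(fe^{-h})(kx)\,dk\Big/\int_{G_1}e^{-h(kx)}\,dk.$$
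This is $\Sigma$-invariant when $f$ is, because isometries permute the leaves. Write $\nabla_1$ and $\nabla_2$ for the components of the $g'$-gradient along $\mathcal E$ and $\mathcal E^\perp$. Write $I'$ for the functional $I$ in the metric $g'$.

Take a unit vector $e\in\mathcal E_x^\perp$. Let $Z$ be the Killing field with $Z(x)=e$ and $\nabla Z(x)=0$. It is $G_1$-invariant, so $\|Z\|=1$ and $\nabla Z=0$ along the orbit $\mathcal O$ of $x$. Consequently $Zh$ is $L$-Lipschitz on $\mathcal O$, and
$$Z\bar f(x)=\mathbb E_{\mathcal O}[Zf]-\operatorname{Cov}_{\mathcal O}(f,Zh).$$

The square of the first term is at most $\bar f\,\mathbb E_{\mathcal O}[\|\nabla_2f\|^2/f]$. For the second term, Herbst's argument, the Donsker–Varadhan inequality and the log-Sobolev inequality on $\mathcal O$ give
$$\operatorname{Cov}_{\mathcal O}(f,Zh)^2\le\frac{2L^2}\Lambda\,\bar f\operatorname{Ent}_{\mathcal O}(f)\le\bar f\,\mathbb E_{\mathcal O}\big[\|\nabla_1f\|^2/f\big].$$
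Since $\nabla\bar f$ lies in $\mathcal E^\perp$, we get $I(\bar f)\le2I'(f)$. Therefore
$$\operatorname{Ent}(f)=\mathbb E\operatorname{Ent}_{\mathcal O}(f)+\operatorname{Ent}(\bar f)\le\frac{I'(f)}{2\Lambda}+\frac{I(\bar f)}{2\alpha}\le\frac3{2\alpha}I'(f).\qquad∎$$

### C.3 Proof of Theorem 2

**Step 0: Constants.** Use the metric of Lemma 9. Set
$$n=C_1\ell,\qquad\eta=\frac{c_0}{(L+\alpha)n},\qquad\beta=e^{-n},$$
where $c_0$ is a small universal constant and $C_1\ge2$ is chosen last. Let $J=LD^2$, computed in the original metric. There $\|\nabla h\|\le LD$, because $h$ has a critical point.

In the unit-step normalization, we have
$$L\le c_0,\qquad\operatorname{Ric}\preceq\rho g\ \text{ with }\ \rho=2c_0/n,\qquad\alpha=\frac{c_0}{3\kappa n},\qquad\|\nabla h\|^2\le J.$$
The algorithm is (1.2) with no safeguards. By Lemma 8, $h\circ\operatorname{Exp}_y$ is globally $\frac13$-smooth, so $\nu_y$ can be sampled by Lemma 6.

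**Step 1: $s(v)=4\|\operatorname{ad}_v\|$ is a gauge.** By (C.1), $s\le\|\cdot\|$. On $\{s\le2\}$ we have $\|\operatorname{ad}_v\|\le1/2$. So $\mathbf B_v$ is invertible there, and
$$W_e(v)=\operatorname{ad}_v\coth(\operatorname{ad}_v)\,e=e+\sum_{k\ge1}b_k\operatorname{ad}_v^{2k}e,\qquad|b_k|=\frac{2\zeta(2k)}{\pi^{2k}}\le\frac4{9^k}.$$
In particular, $\|W_e\|\le2$ and $\langle W_e,v\rangle=\langle e,v\rangle$.

For $m=2k$, the differential of $v\mapsto\operatorname{ad}_v^me$ is
$$-\sum_{j=0}^{m-1}\operatorname{ad}_v^j\circ\operatorname{ad}_{\operatorname{ad}_v^{m-1-j}e}.$$
Expand this using $\operatorname{ad}_{[v,z]}=[\operatorname{ad}_v,\operatorname{ad}_z]$. The divergence becomes a signed sum of fewer than $2^m$ traces over $\mathfrak p$. Each is the trace of a product of $m-1$ factors $\operatorname{ad}_v$ and one factor $\operatorname{ad}_e$.

By (C.1), the derivative of one such trace along a unit vector $w$ is at most
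$$m\,\|\operatorname{ad}_v\|^{m-2}\,\|\operatorname{ad}_w\|_{\rm HS}\,\|\operatorname{ad}_e\|_{\rm HS}\le m\,2^{2-m}\cdot2\rho.$$
So on the convex set $\{s\le2\}$, the function $\operatorname{div}W_e$ has Lipschitz constant at most $\sum_k4\cdot9^{-k}\cdot16k\rho=9\rho\le1$.

Thus $S_e$ is odd and $2$-Lipschitz on this symmetric set, and $|S_e|\le2\|v\|$. Extend it to a $2$-Lipschitz function on $\mathfrak p$ and take the odd part. The result has Gaussian mean zero, so Gaussian concentration gives (A.2) with a universal $C_0$.

**Step 2: Tail bounds.** Let $w\sim\nu_y$ and $F=h\circ\operatorname{Exp}_y$. Integration by parts gives $\mathbb Ew=-\mathbb E\nabla F(w)$. By Lemma 8, $\|\operatorname{ad}_{\mathbb Ew}\|\le2\pi L\le1/8$.

We use two known inequalities.

- If the law of $w$ has a log-concave density with respect to the law of a centered Gaussian $\xi$, then $\mathbb E\Psi(w-\mathbb Ew)\le\mathbb E\Psi(\xi)$ for every convex $\Psi$ (Hargé, 2004).
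- For Hermitian $m\times m$ matrices $X_j$ and independent standard normals $\xi_j$, one has $\mathbb E\operatorname{tr}e^{\sum_j\xi_jX_j}\le m\,e^{\|\sum_jX_j^2\|/2}$ (Tropp, 2012, Section 4).

The first applies with $\xi\sim\mathcal N(0,\frac32I)$. In the second, take $X_j$ to be multiples of $i\operatorname{ad}_{e_j}$, where $(e_j)$ is an orthonormal basis of $\mathfrak p$. By (C.1), $\|\sum_j\operatorname{ad}_{e_j}^2\|\le2\rho$. The spectrum of $i\operatorname{ad}_\xi$ is symmetric, and $\dim\mathfrak g\le d^2$. Hence, for $t>0$,
$$\mathbb E\exp\big(t\|\operatorname{ad}_{w-\mathbb Ew}\|\big)\le d^2e^{3\rho t^2/2}.$$
Markov's inequality at level $1/8$ gives
$$\nu_y(s>1)\le d^2e^{-1/(384\rho)}\le e^{-n}.$$
Taking $h=0$ gives the same bound for $\gamma_y$. So $p,q\le\beta$ at every step.

**Step 3: Mixing and cost.** Apply Lemma 4 with $\hat\mu_k=\mu_k$. By Lemma 5, we may take $\bar m=C(d+J)$. The first condition holds for some $N\le CC_1^2\kappa\ell^2$, and the second holds once $C_1$ is large. So the exact chain is within $\varepsilon/2$ of $\pi^*$ after $N$ steps.

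Implement each step by Lemma 6 with $\delta=\varepsilon/(C\kappa\ell^2)\le\varepsilon/(10N)$. This adds at most $2N\delta\le\varepsilon/2$ to the error, and costs $Q(d,\delta)+C\ell$ queries per step.

Finally, the exact killed step commutes with $\Sigma$. If $\mu_0$ is $\Sigma$-invariant, then so is every $\mu_k$, and Lemmas 3 and 9 use Assumption 2 only for invariant functions. ∎
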